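\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Pentagram maps without invariant Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Fc}{\mathcal{F}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
Khesin and Soloviev conjectured that every generalized pentagram map, integrable or not, preserves a nontrivial Poisson structure. In this paper we show that the conjecture fails in every dimension $d\ge3$. For almost all pairs of jump tuples $(I,J)$, and all large $n$ coprime to the greatest common divisor of the jumps, the map $T_{I,J}$ on twisted $n$-gons in $\PP^d$ preserves no nonzero Poisson structure that is rational, or even holomorphic on a Zariski open set. It also has no scaling symmetry, no invariant volume form and no first integrals besides those of the monodromy. The proof is a count of degrees with respect to scalings of the lifts of a polygon.
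\end{abstract}

\section{Introduction}

The pentagram map sends a plane polygon to the polygon cut out by its shortest diagonals. Schwartz introduced it in \cite{Sch}. Ovsienko, Schwartz and Tabachnikov \cite{OST} proved its integrability on twisted polygons by finding a scaling that commutes with the map and a Poisson structure that the map preserves, and Soloviev \cite{Sol} linearized it on Jacobians. Scalings and Lax representations were later found for many maps in higher dimensions (\cite{KS1}, \cite{KS2}, \cite{MB}, \cite{IK}) and on Grassmannians (\cite{FMB}). Invariant brackets for several of these families appear in \cite{GSTV}, \cite{Iz} and \cite{Ov}.

In $\PP^d$ there is a pentagram map for each pair of tuples of positive integers $I=(i_1,\dots,i_{d-1})$ and $J=(j_1,\dots,j_{d-1})$. It is given by
\begin{equation}\label{map}
\begin{aligned}
w_k&=\langle v_k,\,v_{k+i_1},\dots,v_{k+i_1+\dots+i_{d-1}}\rangle,\\
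(T_{I,J}v)_k&=w_k\cap w_{k+j_1}\cap\dots\cap w_{k+j_1+\dots+j_{d-1}}.
\end{aligned}
\end{equation}
Khesin and Soloviev \cite{KS3} gave numerical evidence that some of these maps are not integrable. They conjectured that all of them, and also the more general \emph{universal} pentagram maps, are nevertheless Hamiltonian, in the sense that they preserve a nontrivial Poisson structure. This is part (a) of the conjecture in \cite[Section 4]{KS3}, and it is included in the problem list \cite[Section 4.3]{BMMT}. To our knowledge, it has been verified only for maps with a Lax representation, and no counterexample was known. The closest negative result we know is due to Weinreich \cite{We}. He proved exponential degree growth for certain planar skew pentagram maps, which are not of the form (\ref{map}). Degree growth alone cannot decide the conjecture, since a Poisson map can have exponential growth.

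In this paper we disprove the conjecture for every $d\ge3$. Suppose that the sums of consecutive entries of $I$ and of $J$ are all different, and that $n$ is at least four times the sum of all the entries. We prove that $T_{I,J}$ preserves a nonzero Poisson structure on twisted $n$-gons only when $n$ and all the jumps have a common factor. In that case the polygon splits into pieces that do not interact. For example, the map $T_{(1,3),(2,5)}$ in $\PP^3$ is not Hamiltonian for any $n\ge44$. Poisson structures are allowed to be rational, like the known ones, or more generally holomorphic on a Zariski open set. We assume nothing about their rank or locality. Structures that are only smooth or real analytic on real polygons are not considered.

The method has a parallel on the integrable side of the subject. Felipe and Mar\'{\i} Beffa \cite{FMB}, building on \cite{MB}, proved that the Grassmannian pentagram map commutes with a scaling. They write the map by Cramer's rule, decompose the result into terms that are homogeneous with respect to the scaling, and compare degrees. Three similar steps appear in our proof. Our scalings are auxiliary ones acting on the lifts of the vertices, and the object we decompose is the equation of the poles of a hypothetical invariant tensor. The degrees turn out to be incompatible, so there are no poles, and tensors without poles are easy to classify.

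Some ingredients are borrowed. The factorization of $T_{I,J}$ into two dualities is from \cite{KS2}. Playing degrees against multiplicities is Noether's classical method for Cremona maps, and singularities were used to obstruct invariants of birational maps in \cite{FV}. Lemma \ref{flats} is a bound of the type studied in \cite{DHST}, and the behavior of Poisson structures under blow-ups is treated in \cite{Po}. We prove what we need of these.

Sections 2 and 3 fix the notation and describe charts on the moduli space. In section 4 we show that the map has no invariant hypersurface when the monodromy is fixed. The decomposition at the center of the argument is lemma \ref{decomposition}. In section 5 we deduce the main result, theorem \ref{main}.

\section{Definitions and notations}

We work over $\CC$, with $d\ge3$. A \emph{twisted $n$-gon} with monodromy $M\in\SL(d+1)$ is a sequence of points $v_k\in\PP^d$, $k\in\Z$, with $v_{k+n}=Mv_k$. We lift it to vectors with $V_{k+n}=MV_k$. Let $X=X_M\cong(\PP^d)^n$ be the space of all such sequences, with no assumption of general position. Let $X^*=X_M^*$ be the analogous space of sequences of hyperplanes $w_k$, lifted to covectors $W_k$. The shift $k\mapsto k+1$ is an automorphism of both spaces. Using the determinant, we view a wedge product of $d$ vectors as a covector, and vice versa.

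A \emph{hypersurface} is a closed algebraic subset of pure codimension one, possibly empty. A hypersurface $H\subset X$ has a square-free equation $F(V_0,\dots,V_{n-1})$, homogeneous with respect to each scaling
\begin{equation}\label{scaling1}
V_k\to\mu V_k .
\end{equation}
If $H$ is shift invariant, the $n$ degrees coincide, and we call their value the \emph{degree} of $H$.

If $Z$ is irreducible and $G$ is a polynomial, $\mult_ZG$ is the order of vanishing of $G$ at a general point of $Z$. It is additive under products, and the order at every point of $Z$ is at least $\mult_ZG$. If $p$ is a linear form, $\ord_pG$ is the largest exponent of $p$ dividing $G$. A \emph{flat} is a projective subspace of codimension two.

\begin{definition}
The pair $(I,J)$ has \emph{distinct lengths} if the $d(d-1)$ numbers
\[
i_a+i_{a+1}+\dots+i_b,\qquad j_a+j_{a+1}+\dots+j_b,\qquad 1\le a\le b\le d-1,
\]
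are pairwise different. We denote by $\Lambda$ the sum of all entries of $I$ and $J$.
\end{definition}

The pairs that fail this condition lie on finitely many hyperplanes. Hence the pairs with distinct lengths have density one.

\begin{example}\label{ex}
For $d=3$, the pair $I=(1,3)$, $J=(2,5)$ has lengths $1,3,4,2,5,7$, and $\Lambda=11$. For any $d$ and any integer $c\ge2$, the pair $I=(1,c,\dots,c^{d-2})$, $J=c^{d-1}I$ has distinct lengths, as one sees by writing them in base $c$.
\end{example}

From now on \emph{we assume that $(I,J)$ has distinct lengths and that $n\ge4\Lambda$}, and we write $T=T_{I,J}$. Define the sets of $d$ integers
\[
A=\{0,\ i_1,\ i_1+i_2,\ \dots\},\qquad B=\{0,\ -j_1,\ -j_1-j_2,\ \dots\}.
\]
The letter $C$ will stand for either of them. A \emph{block} of type $C$ is a translate $k+C$, considered modulo $n$. Differences of elements of $A$ or of $B$ are smaller than $\Lambda$ in absolute value, so two of them are congruent modulo $n$ only if they are equal. Our assumption therefore gives
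\begin{equation}\label{blocks}
\text{two different blocks have at most one index in common.}
\end{equation}

Each index $u$ lies in $2d$ blocks. For a general polygon, the other $d-1$ vertices of each of these blocks span a flat. We call these the \emph{flats at $u$}. By (\ref{blocks}) they are spanned by disjoint sets of vertices, so they are $2d$ general flats.

Exchanging points and hyperplanes replaces $A,B$ by $-A,-B$, which satisfy the same assumptions. Thus every statement below has a dual. We mark dual objects with an asterisk.

\section{The moduli space of twisted polygons in $\PP^d$}

Let $\Pm_n$ be the moduli space of twisted $n$-gons up to projective transformations. Only its birational class will matter.

Let $D\subset\SL(d+1)$ be the diagonal subgroup, and let $\Xc=D\times(\PP^d)^n$ be the union of the spaces $X_M$ with $M\in D$. The group $D$ acts on $\Xc$ by moving all the vertices. If $v_k$ has no zero coordinate, the orbit of the polygon contains exactly one polygon with $v_k=(1:\dots:1)$. Hence the slices
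\begin{equation}\label{slice}
S_k=\{v_k=(1:\dots:1)\}\cong D\times(\PP^d)^{n-1},\qquad k=0,\dots,n-1,
\end{equation}
are the charts of a smooth, not necessarily separated, quotient $\Yc$. The orbits that miss all the slices form a set of codimension $n$. So hypersurfaces in $\Yc$ correspond to $D$-invariant hypersurfaces in $\Xc$. The $n$th power of the shift is the action of $M$, and it is trivial on $\Yc$.

A general monodromy is diagonalizable with distinct eigenvalues. Therefore the natural map from $\Yc$ to $\Pm_n$ is dominant and generically finite, and tensors of any type can be pulled back to $\Yc$.

\begin{definition}\label{tensor}
Functions, differential forms, vector fields and Poisson structures on $\Pm_n$ or $\Yc$ are assumed to be holomorphic on some nonempty Zariski open set. The \emph{singular hypersurface} of such a tensor on $\Yc$ is the union of the irreducible hypersurfaces across whose general point it does not extend holomorphically.
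\end{definition}

This includes all rational tensors, and in particular the complexifications of rational tensors on the real moduli space. By Hartogs' theorem, a tensor is holomorphic outside its singular hypersurface.

We will use three standard facts about a product of projective spaces. Its holomorphic functions are constant. It has no nonzero holomorphic form of top degree. The component of a holomorphic vector field along one factor is induced by a constant traceless matrix.

\section{The pentagram map with fixed monodromy}

In this section $M\in\SL(d+1)$ is fixed and arbitrary.

\subsection{The map in terms of lifts}

Consider the bilinear system
\[
W_k(V_{k+c})=0,\qquad k\in\Z,\quad c\in C.
\]
Cramer's rule solves it for either set of unknowns. This gives rational maps $\alpha_C:X\dashrightarrow X^*$ and $\beta_C:X^*\dashrightarrow X$,
\begin{equation}\label{cramer}
\alpha_C(V)_k=\bigwedge_{c\in C}V_{k+c},\qquad \beta_C(W)_k=\bigwedge_{c\in C}W_{k-c},
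\end{equation}
and (\ref{map}) says that $T=\beta_B\circ\alpha_A$.

\begin{lemma}\label{factor}
There are irreducible polynomials $f_{C,k}$ such that
\begin{equation}\label{f}
\beta_C(\alpha_C(V))_k=f_{C,k}(V)\,V_k .
\end{equation}
The polynomial $f_{C,k}$ has degree $d-1$ in $V_k$ and degree one in each of the other $d(d-1)$ vectors of the blocks of type $C$ through $k$. The maps $\alpha_C$ and $\beta_C$ are inverse isomorphisms between the open sets
\[
U_C=\Big\{\prod_{k=0}^{n-1} f_{C,k}\ne0\Big\}\subset X,\qquad U_C^*=\Big\{\prod_{k=0}^{n-1} f^*_{C,k}\ne0\Big\}\subset X^* .
\]
\end{lemma}

\begin{proof}
Let $W=\alpha_C(V)$. The $d$ covectors $W_{k-c}$ lie in the $d$-dimensional space $V_k^\perp$, so their wedge product is a multiple of $V_k$. The factor $f=f_{C,k}$ is a polynomial because the coordinates of $V_k$ are coprime. Its degrees follow from (\ref{cramer}) and (\ref{blocks}). For fixed $V_k\neq0$, it is a nonzero multiple of the determinant of the $W_{k-c}$ in $V_k^\perp$. By (\ref{blocks}) these covectors can be prescribed arbitrarily, so $f\ne0$.

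Suppose that $f=gh$ with $g$ and $h$ nonconstant. The polynomial $f$ is invariant under $\SL(d+1)$, and under the $d$ copies of $\SL(d-1)$ that mix the vectors other than $V_k$ within a block. These groups are connected and have no nontrivial characters, so they preserve $g$ and $h$. Hence neither factor depends on $V_k$ alone. Every other vector occurs in exactly one factor, and vectors of the same block occur in the same factor. The blocks are thus divided into two nonempty groups. Choose the covectors so that one from the first group equals one from the second, while each group by itself is independent. Each group can be completed to a basis of $V_k^\perp$, so $g\ne0$ and $h\ne0$ at this point. But $f=0$ there, a contradiction.

Finally, on $U_C$ all the $W_k$ are nonzero and $\beta_C(W)$ is a lift of the original polygon. So $\alpha_C(\beta_C(W))_k\ne0$ for all $k$, which means that $W\in U_C^*$. Together with the dual statement, this proves the last claim.
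\end{proof}

Let $Z_{C,k}\subset X$ be the set where the vertices of the block $k+C$ are linearly dependent. It is irreducible of codimension two, and it is smooth where these vertices span a flat. Dually, $Z^*_{C,k}\subset X^*$ is the set where the $W_{k-c}$, $c\in C$, are dependent.

\begin{lemma}\label{blowup}
\begin{enumerate}
\item A general point of $Z_{A,k}$ lies in $U_B$, and a general point of $Z_{B,k}$ lies in $U_A$.
\item After blowing up the smooth part of $Z_{C,k}$, the map $\alpha_C$ is a local isomorphism at a general point of the exceptional divisor. It takes this divisor to $\{f^*_{C,k}=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the vertices of the block $R=k+C$ general dependent values. They are distinct points, since $d\ge3$. Fix an index $j$ and a type, and consider the blocks of that type through $j$, other than $R$. By (\ref{blocks}) they meet each other only in $j$, and each meets $R$ in at most one index. We claim that their hyperplanes are independent for a suitable choice of the vertices outside $R$.

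If $j\in R$, they are arbitrary hyperplanes through $v_j$, and the claim is clear. If moreover the type is $C$, there are only $d-1$ of them. We can then make them independent together with any given hyperplane that contains the vertices of $R$.

If $j\notin R$, take $v_j$ general. Each of the $d$ hyperplanes is only required to contain $v_j$ and at most one vertex of $R$. So its equation ranges over a subspace of $V_j^\perp$ of dimension at least $d-1$. Those subspaces that are proper are distinct, because $v_j$ is not collinear with two vertices of $R$. Choose independent covectors in the first $d-1$ subspaces, one after the other. If the last subspace is proper, take the first covector outside it. Their span does not contain the last subspace, so the choice can be completed. This proves the claim.

Independence is an open condition and $Z_{C,k}$ is irreducible, so part 1 follows.

For part 2, work near a general point of $Z_{C,k}$. Choose a local basis $\omega_1,\omega_2$ of the covectors that vanish on the first $d-1$ vertices of $R$, and let $x,y$ be their values on the last vertex. Then $x,y$ are local equations of $Z_{C,k}$, and $W_k$ is proportional to $y\omega_1-x\omega_2$. Thus $\alpha_C$ is regular on the blow-up. A point of the exceptional divisor $E$ is a polygon in $Z_{C,k}$ together with a hyperplane $w_k$ containing the vertices of $R$.

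By the claim, at the image of a general point of $E$ all the vectors $\beta_C(W)_j$ are nonzero, and they recover the polygon. So $\alpha_C$ is generically injective on $E$, and the image is a hypersurface. On it we have $\alpha_C(\beta_C(W))_k=0$, so it is $\{f_{C,k}^*=0\}$ by lemma \ref{factor}. A birational map of smooth varieties that does not contract a divisor is a local isomorphism at its general point.
\end{proof}

\subsection{Scaling degrees of an invariant hypersurface}

\begin{definition}
An \emph{invariant pair} consists of shift invariant hypersurfaces $H\subset X$ and $H^*\subset X^*$ such that
\[
\alpha_C(H\cap U_C)=H^*\cap U_C^*\qquad\text{for both } C=A \text{ and } C=B.
\]
\end{definition}

Our goal is to show that both members of an invariant pair are empty. Fix such a pair, with equations $F,F^*$ and degrees $e,e^*$, and define the rational numbers
\begin{equation}\label{m}
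m=\frac{de-e^*}{d^2-1},\qquad m^*=\frac{de^*-e}{d^2-1}.
\end{equation}
They satisfy $e=dm+m^*$ and $e+e^*=(d+1)(m+m^*)$. We first compare degrees with respect to the scaling (\ref{scaling1}).

\begin{lemma}\label{degrees}
For both types $C$ and all $k$,
\[
\mult_{Z_{C,k}}F\ge m,\qquad \mult_{Z^*_{C,k}}F^*\ge m^* .
\]
\end{lemma}

\begin{proof}
By shift invariance, $\nu=\mult_{Z_{C,k}}F$ does not depend on $k$. By lemma \ref{blowup} and its proof, $f^*_{C,k}$ divides $F\circ\beta_C$ exactly $\nu$ times. The $n$ polynomials $f^*_{C,k}$ are not proportional, as their degrees show. On $U_C^*$ the map $\beta_C$ is an isomorphism, so $F\circ\beta_C$ is a reduced equation of $H^*$ there. Hence
\[
F\circ\beta_C=F_1^*\prod_{k=0}^{n-1}(f^*_{C,k})^\nu ,
\]
where $F_1^*$ divides $F^*$. Under the scaling of one covector, the left side has degree $de$, and $\prod_kf^*_{C,k}$ has degree $(d-1)+d(d-1)=d^2-1$. Therefore $de\le e^*+(d^2-1)\nu$. The second inequality is the dual one.
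\end{proof}

Next we carry the multiplicity along $Z^*_{B,k}$ back to $X$, using the map of the other type.

\begin{lemma}\label{link}
Fix $u\in\Z$ and general vertices $v_j$ for $u<j<u+\Lambda$. These vertices determine hyperplanes $\Pi_u^+$ and $\Pi_{u+\Lambda}^-$ with the following properties.
\begin{enumerate}
\item $\Pi_u^+$ contains the flat at $u$ given by the block of type $A$ that starts at $u$. Likewise, $\Pi^-_{u+\Lambda}$ contains the flat at $u+\Lambda$ given by the block of type $A$ that ends at $u+\Lambda$.
\item $F$ vanishes to order at least $m^*$ whenever $v_u\in\Pi_u^+$ and $v_{u+\Lambda}\in\Pi^-_{u+\Lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k$ so that the smallest of the indices $k-b+a$, with $a\in A$ and $b\in B$, is $u$. The largest is then $u+\Lambda$. These $d^2$ indices are distinct, since $A$ and $B$ have no nonzero difference in common.

Let $Y\subset X$ be the set where the $d$ covectors $\alpha_A(V)_{k-b}$, $b\in B$, are nonzero and linearly dependent. They depend on disjoint sets of vertices. The map from $d$ independent vectors to their wedge product is a fibration with fiber $\SL(d)$. Hence $Y$ is irreducible. By the dual of lemma \ref{blowup}, a general point of $Z^*_{B,k}$ lies in $U_A^*$, and its image under $\beta_A$ lies in $Y\cap U_A$. So $Y\cap U_A$ is dense in $Y$. On $U_A$, the isomorphism $\alpha_A$ takes $H$ to $H^*$ and takes $Y$ into $Z^*_{B,k}$. Lemma \ref{degrees} now gives $\mult_YF\ge m^*$.

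Among our $d$ hyperplanes, one is spanned by $v_u$ and a flat $L$, and another by $v_{u+\Lambda}$ and a flat $L'$. These are the two flats of part 1. The remaining $d-2$ hyperplanes intersect in a projective plane, which meets $L$ in a point $x$ and $L'$ in a point $x'$. Define
\[
\Pi_u^+=\langle L,x'\rangle,\qquad \Pi^-_{u+\Lambda}=\langle L',x\rangle .
\]
If $v_u\in\Pi_u^+\setminus L$ and $v_{u+\Lambda}\in\Pi^-_{u+\Lambda}\setminus L'$, then all $d$ hyperplanes contain the line $\langle x,x'\rangle$. They are therefore dependent, and the polygon lies in $Y$. Part 2 follows by taking the closure.
\end{proof}

We now let only four vertices move, those with indices
\[
u_i=i\Lambda,\qquad i=0,1,2,3 .
\]
We give general fixed values to the lifts of all the others, so that $F$ becomes a nonzero polynomial in $V_{u_0},\dots,V_{u_3}$. Since $n\ge4\Lambda$, the flats at $u_i$ and the hyperplanes $\Pi^\pm_{u_i}$ depend only on fixed vertices.

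Let $p_i$ and $q_i$ be linear equations of $\Pi_{u_i}^-$ and $\Pi_{u_i}^+$. Let $E_i$ be the vector space of forms of degree $e$ in $V_{u_i}$ that have multiplicity at least $m$ along each flat at $u_i$.

\begin{lemma}\label{decomposition}
The polynomial $F$ is a sum of products $G_0G_1G_2G_3$, with $0\ne G_i\in E_i$, each of which satisfies
\begin{equation}\label{orders}
\ord_{q_i}G_i+\ord_{p_{i+1}}G_{i+1}\ge m^*,\qquad i=0,1,2 .
\end{equation}
\end{lemma}

\begin{proof}
If $v_{u_i}$ lies on a flat at $u_i$, the polygon lies in some $Z_{C,k}$. By lemma \ref{degrees}, $F$ belongs to $E_i$ as a function of $V_{u_i}$, for all values of the other three vectors. Hence
\[
F\in E_0\otimes E_1\otimes E_2\otimes E_3 .
\]
The space $E_i$ has two filtrations, by $\ord_{p_i}$ and by $\ord_{q_i}$. Any two filtrations of a finite-dimensional space have a common adapted basis, that is, a basis such that every term of either filtration is spanned by a subset of it. Choose such a basis in each $E_i$, and expand $F$ in the products of basis elements.

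Fix $i\le2$. Complete $q_i$ to a system of linear coordinates for $V_{u_i}$, and $p_{i+1}$ to one for $V_{u_{i+1}}$. Consider the scaling
\begin{equation}\label{scaling2}
q_i\to\mu q_i,\qquad p_{i+1}\to\mu p_{i+1},
\end{equation}
which leaves all other coordinates unchanged, and decompose each polynomial into homogeneous terms with respect to it. By lemma \ref{link}, all the terms of $F$ have degree at least $m^*$. The lowest term of a product $G_0G_1G_2G_3$ is the product of the lowest terms, and its degree is the left side of (\ref{orders}).

Because the bases are adapted, the lowest terms of the basis elements of each space are linearly independent. So the lowest terms of the products are linearly independent, and they cannot cancel. The lowest degree in $F$ is therefore the minimum of the lowest degrees of the products that occur in $F$. This proves (\ref{orders}).
\end{proof}

The next lemma will bound the same orders from above.

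\begin{lemma}\label{flats}
Let $L_1,\dots,L_{d+3}$ be general flats in $\PP^d$. Every nonzero form $G$ satisfies
\[
\psi(G):=\deg G-\frac58\sum_{j=1}^6\mult_{L_j}G-\sum_{j=7}^{d+3}\mult_{L_j}G\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
Write $\delta=\deg G$ and $m_j=\mult_{L_j}G$.

\emph{Assume $d=3$.} The flats are six general lines. Since $\psi$ is additive, we may take $G$ irreducible. Let $Q$ and $Q'$ be the smooth quadrics through $L_1,L_2,L_3$ and through $L_4,L_5,L_6$. If $G$ defines one of them, then $\psi(G)=2-15/8>0$.

Otherwise $G$ cuts on $Q$ a divisor $m_1L_1+m_2L_2+m_3L_3+R$, with $R$ effective. For $j=4,5,6$, the divisor $R$ has multiplicity at least $m_j$ at both points of $L_j\cap Q$. These are six general points of $Q$. Choose coordinates $(s,t)$ on $Q\cong\PP^1\times\PP^1$ in which $L_1,L_2,L_3$ are lines $t=\mathrm{const}$. By rational interpolation, the six points and a general seventh point lie on the graph $\Gamma$ of a rational function $t=\varphi(s)$ of degree three. Taking the seventh point outside $R$, we obtain an irreducible curve $\Gamma$ not contained in $R$. It has degree four in $\PP^3$ and meets each of $L_1,L_2,L_3$ three times. Hence
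\[
4\delta-3(m_1+m_2+m_3)=\Gamma\cdot R\ \ge\ 2(m_4+m_5+m_6).
\]
Adding the corresponding inequality for $Q'$ gives $8\delta\ge5(m_1+\dots+m_6)$.

\emph{Assume $d>3$.} Restrict $G$ to a general hyperplane through $L_{d+3}$. The restriction is nonzero, and it is divisible by the equation of $L_{d+3}$ to the power $m_{d+3}$. The quotient has degree $\delta-m_{d+3}$. The other flats cut $d+2$ general flats in the hyperplane, and the quotient has multiplicities at least $m_1,\dots,m_{d+2}$ along them. The inequality follows by induction on $d$.
\end{proof}

\begin{theorem}\label{nopair}
For every monodromy $M$, both hypersurfaces of an invariant pair are empty.
\end{theorem}

\begin{proof}
Take one product $G_0G_1G_2G_3$ from lemma \ref{decomposition}, and fix $i$. Since $2d\ge d+3$, we can define $\psi$ using $d+3$ of the flats at $u_i$. We take as $L_1$ and $L_2$ the two flats contained in $\Pi^-_{u_i}$ and $\Pi^+_{u_i}$. For $d\ge3$ no hyperplane contains two general flats. So $p_i$ and $q_i$ are not proportional, and $\psi(p_i)=\psi(q_i)=3/8$.

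Divide $G_i$ by the largest possible powers of $p_i$ and $q_i$, and apply lemma \ref{flats} to the quotient. Using the definition of $E_i$ and $e=dm+m^*$, we get
\[
\frac38\big(\ord_{p_i}G_i+\ord_{q_i}G_i\big)\ \le\ \psi(G_i)\ \le\ e-\Big(\frac{15}4+d-3\Big)m\ =\ m^*-\frac34m .
\]
Add these four inequalities. By (\ref{orders}), the eight orders add up to at least $3m^*$. Thus $\frac98m^*\le4m^*-3m$, that is,
\[
24\,m\le23\,m^* .
\]
By duality, also $24\,m^*\le23\,m$. Adding the two gives $m+m^*\le0$. Hence $e+e^*\le0$, and $F$ and $F^*$ are constants.
\end{proof}

\section{The pentagram map on the moduli space}

\subsection{Singularities of invariant tensors}

The maps $\alpha_C$ preserve the monodromy and commute with the action of $D$. So they define birational maps from $\Yc$ to $\Yc^*$, and $T$ lifts to $\Yc$. We keep the notation $Z_{C,k}$ for the corresponding subvarieties of $\Yc$.

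\begin{lemma}\label{regular}
Let $\tau$ be a tensor on $\Yc$ that is invariant under an iterate $T^r$, $r\ge1$. There is a nonempty Zariski open set $D^\circ\subset D$ such that $\tau$ is holomorphic at every point with $M\in D^\circ$. If $\tau$ is a vector field or a bivector, then at each such point of the smooth part of $Z=Z_{C,k}$ it belongs to the tangent space of $Z$, or to its exterior square, respectively.
\end{lemma}

\begin{proof}
The images of $\tau$ under all powers of $T$ and of the shift form a finite set $\Fc$. Since $\alpha_A=\alpha_B\circ T$, the maps $\alpha_A$ and $\alpha_B$ send $\Fc$ to the same finite set $\Fc^*$ of tensors on $\Yc^*$. Let $\mathcal H\subset\Xc$ and $\mathcal H^*\subset\Xc^*$ be the unions of the singular hypersurfaces of the members of $\Fc$ and $\Fc^*$. They are shift invariant, and they correspond under $\alpha_C$ wherever it is an isomorphism. So their fibers over a general $M\in D$ form an invariant pair. By theorem \ref{nopair} these fibers are empty. Hence all members of $\Fc$ and $\Fc^*$ are holomorphic over some $D^\circ$.

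Lemma \ref{blowup} and its proof remain valid when $M$ varies, and they pass to the quotient by $D$. Since $(\alpha_C)_*\tau$ is holomorphic, $\tau$ is holomorphic at a general point of the exceptional divisor of the blow-up of $Z$. Take local coordinates $x,y,z_1,z_2,\dots$ with $Z=\{x=y=0\}$, and put $y=sx$ on the blow-up. If $\tau$ is a vector field, then
\[
\tau(y)=s\,\tau(x)+x\,\tau(s).
\]
Setting $x=0$ and varying $s$ shows that $\tau(x)=\tau(y)=0$ on $Z$. If $\tau$ is a bivector with bracket $\{\ ,\ \}$, then
\[
\{y,z_j\}=s\{x,z_j\}+x\{s,z_j\},\qquad \{x,y\}=x\{x,s\}.
\]
In the same way, $\{x,z_j\}$, $\{y,z_j\}$ and $\{x,y\}$ vanish on $Z$. This proves the tangency at general points of $Z$, and it extends to the other smooth points by continuity.
\end{proof}

\begin{theorem}\label{integrals}
Let $r\ge1$. Every function on $\Pm_n$ invariant under $T^r$ depends only on the conjugacy class of the monodromy, and $T^r$ preserves no nonzero form of top degree on $\Pm_n$. On closed $n$-gons, every rational function invariant under $T^r$ is constant.
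\end{theorem}

\begin{proof}
By lemma \ref{regular}, an invariant function or form is holomorphic on the part $D^\circ\times(\PP^d)^{n-1}$ of the slice $S_0$. So the function depends only on $M$, and the form vanishes. For closed polygons take $M$ to be the identity. The poles of the finitely many shifts and iterates of an invariant function give an invariant pair, as in the previous proof. By theorem \ref{nopair} the function has no poles on $(\PP^d)^n$.
\end{proof}

\subsection{Poisson structures and scalings}

Let $\gcd(I,J,n)$ be the greatest common divisor of $n$ and all the jumps.

\begin{lemma}\label{fields}
Assume that $\gcd(I,J,n)=1$. Fix an index $0<l<n$, an affine chart $\Omega\subset\PP^d$ and a nonempty Zariski open set $D^\circ\subset D$. Let $\xi$ be a holomorphic vector field on the part of $S_0$ where $M\in D^\circ$ and $v_l\in\Omega$. If $\xi$ is tangent to every $Z_{C,k}$, then $\xi=0$.
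\end{lemma}

\begin{proof}
Call an index \emph{special} if it is congruent to $0$ or $l$ modulo $n$. Call a block \emph{free} if it has no special index. We denote derivatives along $\xi$ by a dot.

Fix $M$ and $v_l$. By continuity we may assume that every nonzero power of $M$ has distinct eigenvalues. The nonspecial vertices range over a product of projective spaces. So $\dot M$ and $\dot v_l$ do not depend on them, and for nonspecial $k$ the velocity of $v_k$ is induced by a traceless matrix $K_k$ that does not depend on them either. Differentiating $V_{k+n}=MV_k$ gives
\begin{equation}\label{twist}
K_{k+n}=MK_kM^{-1}+\dot MM^{-1}.
\end{equation}

We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $j\ne k$ lie in a block in which no index other than $j$ is special. When $v_k=v_j$, these two vertices have the same velocity.
\end{itemize}
Indeed, take $V_k=V_j$, with the other $d-2$ vectors of the block general. Tangency says that $\dot V_k-\dot V_j$ lies in the span of $V_j$ and those $d-2$ vectors. But $\dot V_k-\dot V_j$ does not depend on those vectors, so it is a multiple of $V_j$. In particular, $K_k$ is the same for all indices of a free block.

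\emph{The monodromy.} Let $k$ be nonspecial. It lies in $2(d-1)\ge4$ blocks of which it is not the last index. By (\ref{blocks}), at most two of them are not free. Move to the last index of a free one, and repeat. Eventually two of the indices visited differ by $tn$, with $t>0$. Since $M$ and $\dot M$ are diagonal, (\ref{twist}) gives
\[
K_k=M^tK_kM^{-t}+t\,\dot MM^{-1}.
\]
The diagonal entries show that $\dot M=0$, and the other entries show that $K_k$ is diagonal. Hence $K_{k+n}=K_k$.

\emph{The nonspecial vertices.} Join two elements of $\Z/n$ by an edge when they lie in a common block. This graph is connected because $\gcd(I,J,n)=1$. It stays connected after deleting $l$: every finite connected graph has a vertex with this property, and ours is vertex transitive. So a nonspecial $k$ is joined to $0$ by a path that avoids $l$.

We can also arrange that no block used by the path contains $l$. Suppose an edge $(j,j')$ lies in a block $R$ containing $l$. Let $h$ be a nonzero difference within a block of the other type, and replace the edge by the path
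\[
j,\quad j+h,\quad j'+h,\quad j' .
\]
The first and last edges lie in blocks of the other type that meet $R$ in $j$ or $j'$, so they miss $l$ by (\ref{blocks}). The middle edge lies in $R+h$. This block contains $l+h$, so it misses $l$, because $l$ and $l+h$ lie in a block of the other type.

Now follow the path to the first block that contains $0$, and let $k'$ be the index at which the path enters that block. The earlier blocks are free, so $K_k=K_{k'}$. The vertices $v_{tn}=M^tv_0$ have zero velocity and no zero coordinate. By $(*)$, one of them is an eigenvector of the diagonal traceless matrix $K_{k'}$. Hence $K_k=0$.

\emph{The vertex $v_l$.} Some block through $l$ does not contain $0$. Applying $(*)$ to it gives $\dot v_l=0$.
\end{proof}

Combining the last two lemmas gives the main result. Tensors are understood as in definition \ref{tensor}.

\begin{theorem}\label{main}
Let $d\ge3$, let $(I,J)$ have distinct lengths, and let $n\ge4\Lambda$. The following are equivalent.
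\begin{enumerate}
\item Some iterate of $T_{I,J}$ preserves a nonzero Poisson structure on $\Pm_n$.
\item Some iterate of $T_{I,J}$ preserves a nonzero vector field on $\Pm_n$.
\item $\gcd(I,J,n)>1$.
\end{enumerate}
In particular, if $\gcd(I,J,n)=1$, then $T_{I,J}$ is not Hamiltonian and commutes with no nontrivial scaling of any rational coordinates on $\Pm_n$.
\end{theorem}

\begin{proof}
\emph{Assume $\gcd(I,J,n)=1$.} Pull the invariant tensor back to $\Yc$. If it is a vector field, it vanishes by lemmas \ref{regular} and \ref{fields}. If it is a bivector $\pi$, let $h$ be a coordinate on $D$, or an affine coordinate of a vertex $v_l$ with $0<l<n$. By lemma \ref{regular}, the vector field $\pi(dh,\cdot)$ satisfies the hypotheses of lemma \ref{fields}, so it is zero. The differentials of these functions span the cotangent space of $S_0$ at a general point. Hence $\pi=0$.

\emph{Assume $g=\gcd(I,J,n)>1$.} The vertex $(Tv)_k$ is built only from vertices with indices congruent to $k$ modulo $g$. Multiply the vertices whose index is divisible by $g$ by an invertible matrix that commutes with $M$, and leave the others unchanged. In an eigenbasis of $M$ this is a scaling. It preserves the monodromy and commutes with $T$. Two of its generators are
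\[
\theta_a:\qquad \dot V_k=\Big(\frac M{\operatorname{tr}M}\Big)^aV_k\ \text{ if } g\mid k,\qquad \dot V_k=0\ \text{ otherwise},\qquad a=1,2 .
\]
These are commuting rational vector fields on $\Pm_n$, invariant under $T$. They are independent at a general point, because the identity, $M$ and $M^2$ are independent and the unmoved vertices contain a projective frame. So $\theta_1\wedge\theta_2$ is a nonzero invariant Poisson structure.
\end{proof}

The universal maps of \cite{KS3} act on $d$-tuples of twisted $N$-gons with a common monodromy. One forms $d$ sequences of hyperplanes, each hyperplane passing through one vertex of each polygon. A new vertex is the intersection of one hyperplane from each sequence. All these choices commute with the shift of indices.

\begin{corollary}
For every $d\ge3$ there is a universal pentagram map in $\PP^d$ that preserves no nonzero Poisson structure, for all sufficiently large $N$.
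\end{corollary}

\begin{proof}
Take the pair of example \ref{ex} with $c=d+1$, and let $n=dN\ge4\Lambda$. A twisted $n$-gon is the same as a $d$-tuple of twisted $N$-gons $v^s_k=v_{dk+s}$, $s=1,\dots,d$, with a common monodromy. Divide the hyperplanes $w_k$ into $d$ sequences in the same way. All the jumps are congruent to $1$ modulo $d$, so $A$ and $B$ are complete residue systems modulo $d$. Thus $T_{I,J}$ is a universal map on these $d$-tuples. Since $i_1=1$, we have $\gcd(I,J,n)=1$, and theorem \ref{main} applies.
\end{proof}

\begin{remark}
Some condition on $d$ and on the lengths is necessary. The classical map in the plane has distinct lengths and is Hamiltonian \cite{OST}. In higher dimensions, the short-diagonal and dented maps have repeated lengths and are Hamiltonian \cite{Iz}.

We do not classify the maps with repeated lengths. In particular, our argument does not decide the case of $T_{(2,3),(1,1)}$, one of the numerical examples of \cite{KS3}. Theorem \ref{nopair} fails for that map, because the zero sets of
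\[
\prod_k\det(V_k,V_{k+1},V_{k+2},V_{k+5})\qquad\text{and}\qquad\prod_k\det(W_k,W_{k+3},W_{k+4},W_{k+5})
\]
form an invariant pair.
\end{remark}

\end{document}
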